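\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\im}{\mathrm{i}}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of stabilization of small solutions in the nonlinear
Dirac equation with a trapping potential}
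\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Tarulli proved that, under a Fermi Golden Rule hypothesis, every
small solution of a nonlinear Dirac equation (NLD) with several linear
eigenvalues splits into one standing wave and a free wave. We give a short
proof of their theorem. The selection of one discrete mode is deduced from the
conservation of mass, through a lower bound on the radiated wave which follows
from Plancherel's theorem. The proof needs no Darboux coordinates, normal forms,
Lyapunov functional or decay estimates for outgoing waves.
\end{abstract}

\noindent{\bf Keywords:} Nonlinear Dirac equation, standing waves, Fermi Golden
Rule.

\section{Introduction}\label{sec:intro}

We study the Cauchy problem
\begin{equation}\label{eq:NLD}
\im u_t=Hu+f(u),\qquad f(u):=g(u\overline u)\beta u,\qquad u(0)=u_0,
\end{equation}
for $u:\R\times\R^3\to\C^4$. Here $H=D_\M+V$ and
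$D_\M=-\im\sum_{j=1}^3\alpha_j\partial_{x_j}+\M\beta$, with $\M>0$ and
$\alpha_j,\beta$ the Dirac matrices. We write $u^*$ for the complex conjugate
of a vector, $u\overline u=u\cdot\beta u^*\in\R$, and
$(u,v)=\int u\cdot v^*\,dx$. We use the norms
$\|u\|_{H^{k,s}}=\|\langle x\rangle^su\|_{H^k}$, the spaces
$\Sigma_k=H^k\cap H^{0,k}$ and the inhomogeneous Besov spaces $B^k_{q,2}$.
The hypotheses are as follows.

\begin{itemize}
\item[(H1)] $g\in C^\infty(\R,\R)$ vanishes at $0$.

\item[(H2)] $V$ is a Schwartz function with values in the hermitian $4\times4$
matrices.

\item[(H3)] The point spectrum of $H$ consists of simple eigenvalues
$e_1<\dots<e_n$ in $(-\M,\M)$. The thresholds $\pm\M$ are not resonances: no
nonzero smooth solution of $Hu=\pm\M u$ is $O(|x|^{-1})$.

\item[(H4)] Let $\e=(e_1,\dots,e_n)$ and $d=\min_{j\ne k}|e_j-e_k|$. For some
integer $N>(\M+|e_1|)/d$ we have $|\mu\cdot\e|\ne\M$ for all $\mu\in\Z^n$ with
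$|\mu|\le4N+6$, and $\mu\cdot\e\ne\nu\cdot\e$ for all distinct
$\mu,\nu\in\N_0^n$ with $|\mu|=|\nu|\le2N+3$. Here $|\mu|=\sum_j|\mu_j|$.

\item[(H5)] (Fermi Golden Rule, FGR.) For $\cR$ and $G_m$ as in Definitions
\ref{def:sets} and \ref{def:G},
\[
\bigl(\delta(H-m\cdot\e)G_m,G_m\bigr)>0\quad\text{for all }m\in\cR.
\]
\end{itemize}

Fix normalized eigenfunctions $\phi_1,\dots,\phi_n$, and let $P_c$ be the
orthogonal projection onto $\{\phi_1,\dots,\phi_n\}^\perp$. The following
standard fact is recovered in Sect.~\ref{sec:profile}.

\begin{proposition}[Bound states]\label{prop:Q}
For each $j$ there is a smooth map
$\zeta\mapsto(Q_{j\zeta},E_{j\zeta})\in H^{5,4}\times\R$, defined and unique
near $0\in\C$, such that $E_{j0}=e_j$ and
\[
HQ_{j\zeta}+f(Q_{j\zeta})=E_{j\zeta}Q_{j\zeta},\qquad
(Q_{j\zeta},\phi_j)=\zeta,\qquad Q_{j\zeta}=\zeta\phi_j+o(|\zeta|).
\]
\end{proposition}

\begin{definition}\label{def:Hc}
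For small $z\in\C^n$, the space $\mathcal H_c[z]$ consists of the $\eta\in L^2$
such that
\begin{equation}\label{eq:orth}
\Im(\eta,\partial_{\Re z_j}Q_{jz_j})=\Im(\eta,\partial_{\Im z_j}Q_{jz_j})=0,
\qquad j=1,\dots,n.
\end{equation}
\end{definition}

Our aim is a simple proof of the following result, Theorem 1.3 of Cuccagna and
Tarulli \cite{CT}.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H5)} and fix $p_0>2$. There are $\epsilon_0,b_0,C>0$ such
that, if $\epsilon=\|u_0\|_{H^4}<\epsilon_0$, then the solution of
\eqref{eq:NLD} is global and has for every $t\in\R$ a unique decomposition
\begin{equation}\label{eq:dec}
u(t)=\sum_{j=1}^nQ_{jz_j(t)}+\eta(t),\qquad |z(t)|<b_0,\quad
\eta(t)\in\mathcal H_c[z(t)].
\end{equation}
There are $\eta_+\in H^4$ and $\rho_+\in[0,\infty)^n$, the latter with at most
one nonzero entry, such that
$|\rho_+|+\|\eta_+\|_{H^4}+\|\eta_+\|_{L^\infty}\le C\epsilon$ and
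\begin{equation}\label{eq:limits}
\lim_{t\to+\infty}\|\eta(t)-e^{-\im tD_\M}\eta_+\|_{H^4}=0,\qquad
\lim_{t\to+\infty}|z_j(t)|=\rho_{+j}.
\end{equation}
Moreover $\eta=\widetilde\eta+A$, where $A(t)\in\Sigma_4$ and
$\|A(t)\|_{\Sigma_4}\to0$ as $t\to+\infty$, and for all pairs
\begin{equation}\label{eq:pq}
p_0\le p\le\infty,\qquad \frac2p=\frac32\Bigl(1-\frac2q\Bigr),
\end{equation}
we have
\begin{equation}\label{eq:bounds}
\|z\|_{L^\infty(\R_+)}+\|\widetilde\eta\|_{L^p(\R_+,B^{4-2/p}_{q,2})}
\le C\epsilon,\qquad
\|\dot z_j+\im e_jz_j\|_{L^\infty(\R_+)}\le C\epsilon^2.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{CT} the FGR is imposed on coefficients produced by a normal form,
whereas our $G_m$ are given by an explicit recursion. Appendix \ref{app} shows
that the hypothesis of \cite{CT} implies (H5), so nothing is lost.
\end{remark}

\begin{remark}
The sign of $g$ in \eqref{eq:NLD} is the one used in \cite{CT} for the bound
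states and the energy. The hypotheses place no restriction on this sign.
\end{remark}

The damping of discrete modes by radiation was discovered and developed in
\cite{Sigal,BP,SW,TY}, among other papers. For the NLD, cases with one or two
eigenvalues are treated in \cite{B1,B2,PS}, and the stability of standing waves
with internal modes in \cite{BC}. The proof of Theorem \ref{thm:main} in
\cite{CT} follows the one given in \cite{CM1} for the nonlinear Schr\"odinger
equation (NLS). It expands the energy, passes to Darboux coordinates, performs
a Birkhoff normal form, and then extracts a dissipative system for the discrete
modes.

For the NLS, Cuccagna and Maeda later shortened this scheme. In \cite{CM2},
building on \cite{Maeda}, they replace the normal form by an approximate
quasiperiodic solution, the \emph{refined profile}. In \cite{CM3} they also
remove the Darboux coordinates, and this is the simplest earlier proof that we
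know of a theorem of this kind. It quotes the profile from \cite{CM2}. It then
imposes symplectic orthogonality, inverts $P_c$ on the resulting moving subspace
as in \cite{GNT}, subtracts from the radiation outgoing waves which are not in
$L^2$, estimates the difference by a $t^{-3/2}$ bound on
$e^{-\im tH}(H-\lambda-\im0)^{-1}$, and inserts the outcome in the equations of
the discrete modes to find the damping.

We keep the refined profile and drop all these further steps. We write
$u=\Phi(w)+\xi$, where $\Phi$ is the profile, $w\in\C^n$ and $\xi=P_c\xi$. Up to
small errors,
\[
\im\xi_t=H\xi+\sum_{m\in\cR}w^mP_cG_m,
\]
where the monomials $w^m$ oscillate with the distinct frequencies $m\cdot\e$.
Duhamel's formula, the spectral theorem and Plancherel's theorem then suggest
\[
\|e^{\im TH}\xi(T)-\xi(0)\|_{L^2}^2\approx
2\pi\sum_{m\in\cR}\bigl(\delta(H-m\cdot\e)G_m,G_m\bigr)\int_0^T|w^m|^2\,dt .
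\]
The left side is $O(\epsilon^2)$ for all $T$, because mass is conserved. Hence
$w^m\in L^2_t$, which is the key estimate. Lemma \ref{lem:FGR} is the rigorous
form of this argument. Since we never look for damping in the equation of $w$,
a crude bound on that equation is enough, and the choice of coordinates ceases
to be delicate.

Several ideas come from earlier work. The refined profile, the index sets, the
recursion for $G_m$ and the coordinates $(w,\xi)$ are those of \cite{CM2}. The
use of mass to identify $\lim|z|$ is in \cite{CM3}. We construct the profile
from scratch, with Fourier series on the torus in place of a combinatorial
expansion. We also prove that its frequencies are real, which is not automatic
because $H$ is not a real operator. The closest relative of Lemma \ref{lem:FGR}
is the functional of Kowalczyk and Martel \cite{KM}, combined with refined
profiles in \cite{CMS}. It too reads the FGR from the equation of the radiation,
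by testing it in one dimension against a truncated generalized eigenfunction.
The principle that a conservation law makes the time frequencies lying in the
continuous spectrum square integrable appears in the theory of global
attractors, see \cite{KK}.

Apart from textbook analysis and local well posedness, the proof of Theorem
\ref{thm:main} uses only the linear results quoted in \eqref{eq:density} and in
Theorem \ref{thm:linear}, and the Christ--Kiselev lemma.

\section{Further notation and multi-indices}\label{sec:notation}

\subsection{Notation}\label{subsec:notation}

Constants in $\lesssim$ do not depend on $\epsilon$ or on the time interval.
Smoothness and derivatives, denoted by primes, are meant over $\R$. We let
$\delta_1,\dots,\delta_n$ be the canonical basis of $\Z^n$. For $z\in\C^n$,
$\theta\in\T^n=(\R/2\pi\Z)^n$ and $\omega\in\R^n$, the products
$e^{\im\theta}z$ and $\omega z$ are taken entry by entry, and $d\theta$ has
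total mass $1$. A map $K$ is \emph{gauge covariant} if
$K(e^{\im\vartheta}\,\cdot)=e^{\im\vartheta}K$ for all $\vartheta\in\R$.

The function $f$ is gauge covariant and $f(u)=O(|u|^3)$. Since $H^4$ is an
algebra, $f$ is smooth from $H^4$ to $H^4$ and from $H^{4,4}$ to $H^{4,4}$.
Thus \eqref{eq:NLD} has a unique local solution in $C(H^4)\cap C^1(H^3)$, which
continues as long as its $H^4$ norm stays bounded. As $(f(u),u)$ is real,
\begin{equation}\label{eq:mass}
\|u(t)\|_{L^2}=\|u_0\|_{L^2}.
\end{equation}

For $|\lambda|<\M$ the Fourier multiplier $D_\M-\lambda$ is an isomorphism
$H^{k+1,s}\to H^{k,s}$ for all $k,s$. Therefore
$\phi_j=-(D_\M-e_j)^{-1}V\phi_j$ is a Schwartz function. Since
$V:H^{5,4}\to H^{4,4}$ is compact,
\begin{equation}\label{eq:fredholm}
H-\lambda:H^{5,4}\to H^{4,4}\quad\text{is Fredholm of index $0$ for }
\lambda\in(-\M,\M).
\end{equation}

For $G\in H^{0,2}$, the limiting absorption principle \cite{Yamada} and the
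absence of embedded eigenvalues imply that the spectral measure of $G$ has a
continuous density $\gamma(G,\lambda)=(\delta(H-\lambda)G,G)$ on
$\{|\lambda|>\M\}$. That is,
\begin{equation}\label{eq:density}
\|h(H)G\|_{L^2}^2=\int|h(\lambda)|^2\gamma(G,\lambda)\,d\lambda
\end{equation}
for every bounded Borel function $h$ which vanishes on $[-\M,\M]$.

\subsection{Multi-indices}

For $m\in\Z^n$ set $\lambda_m=m\cdot\e$ and
\[
z^m=\prod_{m_j>0}z_j^{m_j}\prod_{m_j<0}\overline z_j^{\,|m_j|}.
\]
If $K$ is smooth near $0\in\C^n$, then $[K]_m$ denotes the coefficient of $z^m$
in its Taylor series in $(z,\overline z)$.

\begin{definition}\label{def:sets}
Let $\Lambda=\{m\in\Z^n:\sum_jm_j=1\}$. For $k,m\in\Lambda$ write $k\prec m$ if
$|k_j|\le|m_j|$ for all $j$ and $|k|<|m|$. Call $m\in\Lambda$ \emph{resonant}
if $|\lambda_m|>\M$. Let $\cS$ be the set of $m\in\Lambda$ for which no
$k\prec m$ is resonant. Let $\cR$ be the set of resonant elements of $\cS$, and
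set
\[
\cN=\cS\setminus\cR,\qquad r(z)=\sum_{m\in\cR}|z^m|.
\]
\end{definition}

Notice that $\delta_j\in\cN$, and that $k\prec m\in\cS$ implies $k\in\cN$.

\begin{lemma}\label{lem:comb}
The following hold.
\begin{itemize}
\item[(1)] For each $m\in\Lambda\setminus\cS$ there is $k\in\cR$ with
$k\prec m$.
\item[(2)] If $m\in\cS$, then $|m|\le2N+1$.
\item[(3)] The numbers $\lambda_m$, $m\in\cS$, are distinct and different from
$\pm\M$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), take a resonant $k\prec m$ with $|k|$ minimal.

For (2), let $m\in\Lambda$ have $|m|=2l+1$ with $l>N$. Write
$m=\delta_j+\sum_{s=1}^l(\delta_{a_s}-\delta_{b_s})$. There are no
cancellations in this sum, so $a_s\ne b_s$. Set
$k=\delta_j+\sum_{s=1}^N\pm(\delta_{a_s}-\delta_{b_s})$, choosing the signs so
that $e_j$ and the numbers $\pm(e_{a_s}-e_{b_s})$ are all $\ge0$ or all $\le0$.
Then $k\prec m$ and $|\lambda_k|\ge Nd>\M$, so $m\notin\cS$.

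If $m,m'\in\cS$, then $m-m'=\mu-\nu$ with $\mu,\nu\in\N_0^n$ and
$|\mu|=|\nu|\le2N+1$. So (3) follows from (2) and (H4).
\end{proof}

\begin{definition}\label{def:G}
Set $\psi^0_{\delta_j}=\phi_j$. For $m\in\cS$ with $|m|>1$ define, by induction
on $|m|$,
\[
G_m=\Bigl[f\Bigl(\sum_{k\prec m}z^k\psi_k^0\Bigr)\Bigr]_m
\qquad\text{and, if $m\in\cN$,}\qquad \psi_m^0=-(H-\lambda_m)^{-1}G_m .
\]
\end{definition}

In the second formula $\lambda_m\in(-\M,\M)\setminus\{e_1,\dots,e_n\}$, by
Lemma \ref{lem:comb}(3). Hence $G_m\in H^{4,4}$ and $\psi^0_m\in H^{5,4}$, by
\eqref{eq:fredholm}.

For every smooth gauge covariant map $z\mapsto U(z)\in H^{4,4}$ and every
$m\in\Lambda$ we have
\begin{equation}\label{eq:triangular}
[f(U)]_m=\Bigl[f\Bigl(\sum_{k\prec m}z^k[U]_k\Bigr)\Bigr]_m .
\end{equation}
Indeed, since $f(u)=O(|u|^3)$, a monomial of $U$ contributes to the left side
only if it or its conjugate is a proper divisor of $z^m$. Such a monomial has
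no factor $|z_j|^2$, so it is some $z^k$. Gauge covariance gives $k\in\Lambda$,
and so $k\prec m$.

\begin{lemma}\label{lem:fourier}
Let $K$ be smooth near a closed ball $B\subset\C^n$ centered at $0$, with values
in a complex Banach space. For $m\in\Z^n$ set
$\Pi_mK(z)=\int_{\T^n}e^{-\im m\cdot\theta}K(e^{\im\theta}z)\,d\theta$.
\begin{itemize}
\item[(1)] We have $\Pi_mK=z^mK_m$, where $K_m$ is smooth,
$K_m(e^{\im\theta}z)=K_m(z)$ and $K_m(0)=[K]_m$. If $K$ depends smoothly on
further parameters, so does $K_m$.
\item[(2)] If $K$ is gauge covariant, then
$\|K(z)-\sum_{m\in\cS}\Pi_mK(z)\|\lesssim|z|\,r(z)$ on $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Say that $L$ has type $m$ if $L(e^{\im\theta}z)=e^{\im m\cdot\theta}L(z)$. Then
$(z_j\partial_{z_j}-\overline z_j\partial_{\overline z_j})L=m_jL$. Suppose
$m_j>0$, and let $z(t)$ be $z$ with $z_j$ replaced by $tz_j$. We get
$\frac{d}{dt}[t^{m_j}L(z(t))]=2t^{m_j}z_j(\partial_{z_j}L)(z(t))$, and so
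\[
L=z_j\widetilde L,\qquad
\widetilde L(z)=2\int_0^1t^{m_j}(\partial_{z_j}L)(z(t))\,dt .
\]
The quotient $\widetilde L$ is smooth, has type $m-\delta_j$, and satisfies
$\|\widetilde L\|_{C^l(B)}\le C_l\|L\|_{C^{l+1}(B)}$ with $C_l$ independent of
$m$. If $m_j<0$ we divide by $\overline z_j$ in the same way.

Now $\Pi_mK$ has type $m$, and its Taylor series consists of the terms of type
$m$ in that of $K$. So $|m|$ divisions give (1).

In (2) we have $K=\sum_{m\in\Lambda}\Pi_mK$, and integration by parts in
$\theta$ gives $\sum_m\|\Pi_mK\|_{C^{2N+2}(B)}<\infty$. For
$m\in\Lambda\setminus\cS$ pick $k\in\cR$ with $k\prec m$. Divide $|k_j|$ times
in each variable $z_j$, and once more in a variable with $|k_j|<|m_j|$. These
are at most $2N+2$ divisions, so
$\|\Pi_mK(z)\|\lesssim|z|\,|z^k|\,\|\Pi_mK\|_{C^{2N+2}(B)}$ uniformly in $m$.
Summing over $m$ we get (2).
\end{proof}

\section{Refined profile and coordinates}\label{sec:profile}

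\begin{proposition}[Refined profile]\label{prop:profile}
Near $0\in\C^n$ there are smooth maps $z\mapsto\Phi(z)\in H^{5,4}$ and
$z\mapsto\omega(z)\in\R^n$ with
\[
\Phi(0)=0,\qquad\Phi'(0)v=\sum_jv_j\phi_j,\qquad\omega(0)=\e,\qquad
\Phi(\zeta\delta_j)=Q_{j\zeta},
\]
and such that
\begin{equation}\label{eq:profile}
\begin{gathered}
H\Phi(z)+f(\Phi(z))=\im\Phi'(z)\bigl(-\im\omega(z)z\bigr)
+\sum_{m\in\cR}z^mG_m+\mathcal E(z),\\
\|\mathcal E(z)\|_{H^{4,4}}\lesssim|z|\,r(z).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: construction.} For $\psi=(\psi_k)_{k\in\cN}\in(H^{5,4})^{\cN}$,
Lemma \ref{lem:fourier}(1) gives
\[
\Pi_mf\Bigl(\sum_{k\in\cN}z^k\psi_k\Bigr)=z^mf_m(z,\psi),
\]
with $f_m$ smooth, $H^{4,4}$-valued and invariant under
$z\mapsto e^{\im\theta}z$. Consider the system for $\psi$ and $\omega\in\C^n$
\begin{equation}\label{eq:system}
(H-m\cdot\omega)\psi_m+f_m(z,\psi)=0\quad(m\in\cN),\qquad
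(\psi_{\delta_j},\phi_j)=1\quad(1\le j\le n).
\end{equation}
By \eqref{eq:triangular}, $f_m(0,\psi)$ depends only on the $\psi_k$ with
$k\prec m$. It vanishes if $|m|=1$, and $f_m(0,\psi^0)=G_m$ for the other
$m\in\cS$. So $(\psi^0,\e)$ solves \eqref{eq:system} at $z=0$, and the
linearization at this solution is block triangular when the indices are ordered
by length. Its diagonal blocks are
\[
(h,a)\mapsto\bigl((H-e_j)h-a\phi_j,\ (h,\phi_j)\bigr)
\]
for the unknowns $(\psi_{\delta_j},\omega_j)$, and $H-\lambda_m$ for $\psi_m$
with $|m|>1$. They are injective, hence invertible by \eqref{eq:fredholm}. The
implicit function theorem gives a smooth solution $(\psi(z),\omega(z))$, which
by uniqueness is invariant under $z\mapsto e^{\im\theta}z$. Set
$\Phi(z)=\sum_{m\in\cN}z^m\psi_m(z)$. Then $\Phi(0)$ and $\Phi'(0)$ are as
stated, and the invariance gives
\begin{equation}\label{eq:harmonics}
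\Phi(e^{\im\theta}z)=\sum_{m\in\cN}e^{\im m\cdot\theta}z^m\psi_m(z),\qquad
\Pi_m(f\circ\Phi)(z)=z^mf_m(z,\psi(z)).
\end{equation}

\emph{Step 2: $\omega$ is real.} Fix $z$ and let $a=\Im\omega(z)$. The
functional $E_P(u)=\frac12\int_{\R^3}\int_0^{u\overline u}g(s)\,ds\,dx$ has
derivative $E_P'(u)h=\Re(f(u),h)$. By \eqref{eq:harmonics}, and then by
\eqref{eq:system},
\begin{align*}
0=\int_{\T^n}a\cdot\nabla_\theta E_P(\Phi(e^{\im\theta}z))\,d\theta
&=\sum_{m\in\cN}(a\cdot m)\,|z^m|^2\,\Im(f_m,\psi_m)\\
&=\sum_{m\in\cN}(a\cdot m)^2|z^m|^2\|\psi_m\|_{L^2}^2 .
\end{align*}
The term $m=\delta_j$ shows that $\Im\omega_j(z)=0$ when $z_j\ne0$. By
continuity this holds for all $z$.

\emph{Step 3: the error.} By \eqref{eq:system} and \eqref{eq:harmonics}, and
since $\omega$ is real,
\[
H\Phi+\sum_{m\in\cN}\Pi_m(f\circ\Phi)=\sum_{m\in\cN}(m\cdot\omega)z^m\psi_m
=\im\Phi'(z)(-\im\omega z).
\]
For $m\in\cR$ we have $\Pi_m(f\circ\Phi)=z^m(G_m+O(|z|))$ in $H^{4,4}$. Lemma
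\ref{lem:fourier}(2), applied to $f\circ\Phi$, now gives \eqref{eq:profile}.

\emph{Step 4: the axes.} If $z=\zeta\delta_j\ne0$, then $z^m=0$ for all
$m\in\Lambda\setminus\{\delta_j\}$. The equations for
$(\psi_{\delta_j},\omega_j)$ in \eqref{eq:system} then form a closed system.
It says exactly that $Q=\zeta\psi_{\delta_j}=\Phi(z)$ satisfies
$HQ+f(Q)=\omega_jQ$ and $(Q,\phi_j)=\zeta$. Its solution is unique near
$(\phi_j,e_j)$, because the corresponding block is invertible. This proves
Proposition \ref{prop:Q}, with $Q_{j\zeta}=\Phi(\zeta\delta_j)$.
\end{proof}

All the estimates are made in the first of the following two systems of
coordinates. The second is needed only to put the result in the form
\eqref{eq:dec}.

\begin{lemma}\label{lem:coord}
The following hold.
\begin{itemize}
\item[(1)] Near $0\in L^2$ there is a smooth map $u\mapsto w\in\C^n$ such that
$|w|\lesssim\|u\|_{L^2}$ and $\xi=u-\Phi(w)$ satisfies $\xi=P_c\xi$.
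\item[(2)] There is $b_0>0$ such that for $u$ near $0\in L^\infty$ there is a
unique $z=Z(u)$ with $|z|<b_0$ for which $\eta=u-\sum_jQ_{jz_j}$ satisfies
\eqref{eq:orth}. The map $Z$ is smooth, $Z'$ and $Z''$ are bounded near $0$,
$Z(0)=0$ and $Z_j'(0)h=(h,\phi_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (1) we must solve $(\Phi(w),\phi_j)=(u,\phi_j)$ for $1\le j\le n$. The
derivative of the left side at $w=0$ is the identity of $\C^n$.

The equations in (2) are smooth in $(z,u)\in\C^n\times L^\infty$, because
$H^{4,4}\subset L^1\cap L^\infty$. Their linearization at $(0,0)$ is equivalent
to $z_j=(u,\phi_j)$ for $1\le j\le n$. In both cases the implicit function
theorem applies.
\end{proof}

\section{Dispersion}\label{sec:dispersion}

Let $u$ be the maximal solution of \eqref{eq:NLD}, with $\epsilon$ small. By
\eqref{eq:mass} and Lemma \ref{lem:coord}(1), on its whole interval of existence
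we have
\begin{equation}\label{eq:apriori}
u=\Phi(w)+\xi,\qquad \xi=P_c\xi,\qquad |w|+\|\xi\|_{L^2}\lesssim\epsilon .
\end{equation}
For an interval $I\ni0$ set
\begin{gather*}
X_I=L^\infty(I,H^4)\cap L^2(I,L^\infty)\cap L^2(I,H^{4,-2}),\qquad
Y_I=L^1(I,H^4)+L^2(I,H^{4,2}),\\
\kappa(I)=\|\xi\|_{X_I}+\|r(w)\|_{L^2(I)} .
\end{gather*}

\begin{theorem}[Main estimate]\label{thm:estimate}
If $\epsilon$ is small, then $u$ is global and $\kappa(\R)\lesssim\epsilon$.
\end{theorem}

For compact $I$ in the interval of existence, $\kappa(I)$ depends continuously
on the endpoints of $I$. It tends to $\|\xi(0)\|_{H^4}\lesssim\epsilon$ when $I$
shrinks to $\{0\}$, and $\|u\|_{L^\infty(I,H^4)}\lesssim\epsilon+\kappa(I)$. So
the usual continuity argument reduces Theorem \ref{thm:estimate} to the next
statement.

\begin{proposition}\label{prop:boot}
If $I\ni0$ is a compact interval on which $u$ exists and
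$\kappa=\kappa(I)\le1$, then $\kappa\lesssim\epsilon+\epsilon\kappa+\kappa^3$.
\end{proposition}

\subsection{Bounds on the continuous modes}

We first collect the linear estimates that we take from the literature. Time
norms in the next statement are over $\R$.

\begin{theorem}\label{thm:linear}
Assume {\rm(H2)--(H3)}. Then
\begin{gather}
\|e^{-\im tH}P_ch\|_{L^2H^{4,-2}}\lesssim\|h\|_{H^4},\qquad
\Bigl\|\int_\R e^{\im sH}P_cF(s)\,ds\Bigr\|_{H^4}\lesssim\|F\|_{L^2H^{4,2}},
\label{eq:smooth1}\\
\Bigl\|\int_{s<t}e^{-\im(t-s)H}P_cF(s)\,ds\Bigr\|_{L^2H^{4,-2}}
\lesssim\|F\|_{L^2H^{4,2}},\label{eq:smooth2}
\end{gather}
and the same holds with $(H,P_c)$ replaced by $(D_\M,1)$. Furthermore
\begin{gather}
\|e^{-\im tD_\M}h\|_{L^pB^{4-2/p}_{q,2}}\lesssim\|h\|_{H^4}
\quad\text{for }2\le p\le\infty,\ \tfrac2p=\tfrac32\bigl(1-\tfrac2q\bigr),
\label{eq:strichartz}\\
\|e^{-\im tD_\M}h\|_{L^\infty_x}\lesssim\langle t\rangle^{-3/2}\|h\|_{H^{4,2}}.
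\label{eq:decay}
\end{gather}
\end{theorem}

The smoothing estimates \eqref{eq:smooth1}--\eqref{eq:smooth2} are
\cite[Theorem 1.1]{B2}; for the underlying resolvent bound see also \cite{EGG}.
Estimate \eqref{eq:strichartz} is the free case of \cite[Theorem 1.2]{B2}; see
also \cite{MNO}. By \cite[Theorem 3.1]{B1}, the norm of
$e^{-\im tD_\M}:B^3_{1,1}\to B^0_{\infty,1}$ is $O(|t|^{-3/2})$ for $|t|\ge1$.
Since $H^{4,2}\subset W^{4,1}\subset B^3_{1,1}$, this gives \eqref{eq:decay} for
$|t|\ge1$. For $|t|\le1$ use $H^4\subset L^\infty$.

\begin{lemma}\label{lem:linear}
Let $\chi=P_c\chi$ solve $\im\chi_t=H\chi+P_cF$ on $I\ni0$. Then, uniformly for
the pairs \eqref{eq:pq},
\[
\|\chi\|_{X_I}+\|\chi\|_{L^p(I,B^{4-2/p}_{q,2})}
\lesssim\|\chi(0)\|_{H^4}+\|F\|_{Y_I}.
\]
If $I=\R$ and the right side is finite, then $e^{\im tD_\M}\chi(t)$ converges in
$H^4$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
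Extend $F$ by $0$ outside $I$. The bound in $L^2H^{4,-2}$ follows from Duhamel's
formula. For the $L^1H^4$ part of $F$ we use \eqref{eq:smooth1} and Minkowski's
inequality. For the $L^2H^{4,2}$ part we write $\int_0^t=\int_{s<t}-\int_{s<0}$
and use \eqref{eq:smooth1}--\eqref{eq:smooth2}. Consequently
\[
\im\chi_t=D_\M\chi+F_1+F_2,\qquad
\|F_1\|_{L^1H^4}+\|F_2\|_{L^2H^{4,2}}\lesssim\|\chi(0)\|_{H^4}+\|F\|_{Y_I},
\]
where $F_1+F_2=V\chi+P_cF$.

Now use Duhamel's formula for $D_\M$. The contributions of $\chi(0)$ and $F_1$
to the remaining norms are bounded by \eqref{eq:strichartz}, since
$B^4_{2,2}=H^4$ and $B^3_{6,2}\subset L^\infty$. The contribution of $F_2$ is
bounded in $L^\infty H^4$ by the free case of \eqref{eq:smooth1}, and in
$L^2L^\infty$ by \eqref{eq:decay} and Young's inequality. By
\eqref{eq:smooth1} and \eqref{eq:strichartz}, the operator
$F_2\mapsto\int_\R e^{-\im(t-s)D_\M}F_2(s)\,ds$ is bounded from $L^2H^{4,2}$ to
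$L^pB^{4-2/p}_{q,2}$. For $p>2$ the Christ--Kiselev lemma \cite{CK} says that it
remains bounded when the integral is restricted to $s<t$. This settles $p=p_0$,
and interpolation with $p=\infty$ gives the other pairs.

Finally, the free case of \eqref{eq:smooth1} gives
\[
\|e^{\im t_2D_\M}\chi(t_2)-e^{\im t_1D_\M}\chi(t_1)\|_{H^4}\lesssim
\|F_1\|_{L^1([t_1,t_2],H^4)}+\|F_2\|_{L^2([t_1,t_2],H^{4,2})},
\]
which tends to $0$ as $t_1,t_2\to+\infty$.
\end{proof}

Set $v=\dot w+\im\omega(w)w$. Inserting $u=\Phi(w)+\xi$ in \eqref{eq:NLD} and
using \eqref{eq:profile}, we obtain
\begin{equation}\label{eq:full}
\im\xi_t+\im\Phi'(w)v=H\xi+\sum_{m\in\cR}w^mG_m+\mathcal E(w)
+f(\Phi+\xi)-f(\Phi),
\end{equation}
where $\Phi=\Phi(w)$. Since $P_c\Phi'(0)=0$, this gives
\begin{equation}\label{eq:xi}
\begin{gathered}
\im\xi_t=H\xi+\sum_{m\in\cR}w^mP_cG_m+P_cF,\\
F:=\mathcal E(w)-\im\bigl(\Phi'(w)-\Phi'(0)\bigr)v+f(\Phi+\xi)-f(\Phi).
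\end{gathered}
\end{equation}

\begin{lemma}\label{lem:errors}
If $\kappa=\kappa(I)\le1$, then on $I$
\begin{equation}\label{eq:errors}
|v|\lesssim r(w)+\|\xi\|_{L^\infty},\qquad \|v\|_{L^2(I)}\lesssim\kappa,\qquad
\|F\|_{Y_I}\lesssim\epsilon\kappa+\kappa^3 .
\end{equation}
\end{lemma}

\begin{proof}
Take the inner product of \eqref{eq:full} with $\phi_j$. The terms $\xi_t$ and
$H\xi$ drop out, and $(\Phi'(w)v,\phi_j)=v_j+O(\epsilon|v|)$. This gives the
first bound, and the second follows.

The first two terms of $F$ are $O(\epsilon(r(w)+|v|))$ in $H^{4,4}$, so they are
$O(\epsilon\kappa)$ in $L^2H^{4,2}$. Next, pointwise in $x$,
\[
\langle x\rangle^2\bigl(f(\Phi+\xi)-f(\Phi)-f(\xi)\bigr)
=\int_0^1\!\!\int_0^1f''(s\Phi+\sigma\xi)
\bigl(\langle x\rangle^4\Phi,\langle x\rangle^{-2}\xi\bigr)\,ds\,d\sigma .
\]
As $H^4$ is an algebra, the right side is $O(\epsilon\|\xi\|_{H^{4,-2}})$ in
$H^4$. Thus $\|F-f(\xi)\|_{L^2H^{4,2}}\lesssim\epsilon\kappa$. Finally, Moser's
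inequalities and $g(0)=0$ give
$\|f(\xi)\|_{H^4}\lesssim\|\xi\|_{L^\infty}^2\|\xi\|_{H^4}$, so that
$\|f(\xi)\|_{L^1H^4}\lesssim\kappa^3$.
\end{proof}

Lemmas \ref{lem:linear} and \ref{lem:errors}, applied to \eqref{eq:xi}, yield
\begin{equation}\label{eq:xibound}
\|\xi\|_{X_I}\lesssim\epsilon+\|r(w)\|_{L^2(I)}+\epsilon\kappa+\kappa^3 .
\end{equation}

\subsection{Bounds on the discrete modes}

The next lemma is the only place where (H5) is used.

\begin{lemma}\label{lem:FGR}
For every compact interval $I=[t_1,t_2]$ and all functions $a_m\in C^1(I,\C)$,
$m\in\cR$, we have
\begin{align*}
\sum_{m\in\cR}\|a_m\|_{L^2(I)}\lesssim{}&
\Bigl\|\int_Ie^{\im tH}\sum_{m\in\cR}a_m(t)P_cG_m\,dt\Bigr\|_{L^2}\\
&+\sum_{m\in\cR}\bigl(\|\dot a_m+\im\lambda_ma_m\|_{L^2(I)}
+\|a_m\|_{L^\infty(I)}\bigr),
\end{align*}
with a constant independent of $I$.
\end{lemma}

\begin{proof}
Call $W$ the integral and $S$ the sum on the second line. For a function $a$ on
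$I$ set $\widehat a(\lambda)=\int_Ie^{\im t\lambda}a(t)\,dt$, so that
$W=\sum_m\widehat a_m(H)P_cG_m$. By Lemma \ref{lem:comb}(3) and (H5) there are
disjoint compact intervals $J_m\subset\{|\lambda|>\M\}$, with $\lambda_m$ in the
interior of $J_m$, such that $\gamma(G_m,\cdot)>0$ on $J_m$.

Let $b_m=\dot a_m+\im\lambda_ma_m$. Integration by parts gives
\[
\im(\lambda-\lambda_m)\widehat a_m(\lambda)
=e^{\im t_2\lambda}a_m(t_2)-e^{\im t_1\lambda}a_m(t_1)-\widehat b_m(\lambda).
\]
Outside $J_m$ the function $(\lambda-\lambda_m)^{-1}$ is bounded and square
integrable. So, by Plancherel's theorem,
\begin{equation}\label{eq:outside}
\|\widehat a_m\|_{L^2(\R\setminus J_m)}\lesssim S .
\end{equation}
On $J_m$ all the densities $\gamma(G_k,\cdot)$ are bounded above, and
$\gamma(G_m,\cdot)$ is bounded away from $0$. By \eqref{eq:density} and
\eqref{eq:outside},
\begin{align*}
\|\widehat a_m\|_{L^2(J_m)}
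&\lesssim\|(1_{J_m}\widehat a_m)(H)G_m\|_{L^2}
\le\|W\|_{L^2}+\sum_{k\ne m}\|(1_{J_m}\widehat a_k)(H)G_k\|_{L^2}\\
&\lesssim\|W\|_{L^2}+\sum_{k\ne m}\|\widehat a_k\|_{L^2(J_m)}
\lesssim\|W\|_{L^2}+S .
\end{align*}
Add \eqref{eq:outside} and use Plancherel's theorem once more.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boot}]
Apply Lemma \ref{lem:FGR} with $a_m=w^m$. By \eqref{eq:xi}, the integral in the
lemma is
\[
W=\im e^{\im t_2H}\xi(t_2)-\im e^{\im t_1H}\xi(t_1)-\int_Ie^{\im tH}P_cF\,dt .
\]
The first two terms are $O(\epsilon)$ in $L^2$ by \eqref{eq:apriori}, that is,
by the conservation of mass. The last is $O(\|F\|_{Y_I})$, by unitarity and
\eqref{eq:smooth1}. So $\|W\|_{L^2}\lesssim\epsilon+\epsilon\kappa+\kappa^3$.

Since $\dot w=-\im\omega(w)w+v$ and $|m|\ge3$, we have $|a_m|\lesssim\epsilon$
and
\[
\dot a_m+\im\lambda_ma_m=-\im\,m\cdot(\omega(w)-\e)\,w^m+O(|w|^2|v|)
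=O\bigl(\epsilon(r(w)+|v|)\bigr).
\]
This is $O(\epsilon\kappa)$ in $L^2(I)$, by \eqref{eq:errors}. Lemma
\ref{lem:FGR} therefore gives
$\|r(w)\|_{L^2(I)}\lesssim\epsilon+\epsilon\kappa+\kappa^3$. Together with
\eqref{eq:xibound}, this is the claim.
\end{proof}

\subsection{Proof of the asymptotics}

We now deduce Theorem \ref{thm:main} from Theorem \ref{thm:estimate}. All limits
are taken as $t\to+\infty$.

\emph{The radiation.} By Theorem \ref{thm:estimate} and Lemma \ref{lem:errors},
the forcing in \eqref{eq:xi} is $O(\epsilon)$ in $Y_\R$. By Lemma
\ref{lem:linear}, $\widetilde\eta:=\xi$ satisfies the bound in
\eqref{eq:bounds}, and there is $\eta_+$ with
\begin{equation}\label{eq:scatter}
\|\eta_+\|_{H^4}\lesssim\epsilon,\qquad
\|\xi(t)-e^{-\im tD_\M}\eta_+\|_{H^4}\to0 .
\end{equation}
Since $H^{4,2}$ is dense in $H^4\subset L^\infty$, \eqref{eq:decay} then gives
$\|\xi(t)\|_{L^\infty}\to0$.

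\emph{The discrete modes.} By \eqref{eq:errors}, $\dot w$ is bounded. So $r(w)$
is Lipschitz and square integrable, and $r(w(t))\to0$. For $j\ne k$, Lemma
\ref{lem:comb}(1)--(2) provides $m\in\cR$ with
$m\prec(N+2)\delta_j-(N+1)\delta_k$. Hence
$|w_j|^{N+2}|w_k|^{N+1}\le r(w)\to0$, and every limit point of $w(t)$ has the
form $\zeta\delta_j$.

We have $|(\Phi(w),\xi)|\lesssim\|\xi\|_{L^\infty}\to0$. So \eqref{eq:mass} and
\eqref{eq:scatter} show that at every such limit point
\[
\|Q_{j\zeta}\|_{L^2}^2=\|u_0\|_{L^2}^2-\|\eta_+\|_{L^2}^2 .
\]
Now $\|Q_{j\zeta}\|_{L^2}=|\zeta|\,\|\psi_{\delta_j}(|\zeta|\delta_j)\|_{L^2}$
is a strictly increasing function of $|\zeta|$ near $0$. Therefore the limit set
of the bounded continuous curve $(|w_1(t)|,\dots,|w_n(t)|)$ consists of at most
one point on each axis. Being connected, it is a single point $\rho_+$. This
point has at most one nonzero entry, and $|\rho_+|\lesssim\epsilon$.

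\emph{The coordinates \eqref{eq:dec}.} We have
$\|u(t)\|_{H^4}\lesssim\epsilon$ for all $t\in\R$. So Lemma \ref{lem:coord}(2)
gives the existence and uniqueness of \eqref{eq:dec}, with $z=Z(u)$ and
$|z|\lesssim\epsilon$. The continuous map $w\mapsto\Phi(w)-\sum_jQ_{jw_j}$
vanishes on the axes, so
\[
\Bigl\|\Phi(w(t))-\sum_jQ_{jw_j(t)}\Bigr\|_{H^{4,4}}\to0 .
\]
Since $Z(\sum_jQ_{jw_j})=w$, it follows that
$|z-w|\lesssim\|u-\sum_jQ_{jw_j}\|_{L^\infty}\to0$. Consequently
\[
A:=\eta-\xi=\Phi(w)-\sum_jQ_{jz_j}\to0\quad\text{in }H^{4,4}\subset\Sigma_4,
\]
and both limits in \eqref{eq:limits} follow.

Finally, $\|u_t\|_{L^\infty}\lesssim\|u_t\|_{H^3}\lesssim\epsilon$ by
\eqref{eq:NLD}. Lemma \ref{lem:coord}(2) and \eqref{eq:NLD} then give
\[
z_j=(u,\phi_j)+O(\epsilon^2),\qquad
\dot z_j=(u_t,\phi_j)+O(\epsilon^2)=-\im e_j(u,\phi_j)+O(\epsilon^2).
\]
This is the last bound in \eqref{eq:bounds}, and Theorem \ref{thm:main} is
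proved. \qed

\appendix

\section{Appendix: the two forms of hypothesis (H5)}\label{app}

Here we check that the FGR assumed in \cite{CT} implies (H5). The normal form of
\cite{CT} enters only because that hypothesis is stated in terms of it. It was
not used in the proof above.

The coefficients $G_{\mu\nu}$ of \cite{CT} are indexed by
\[
M=\{(\mu,\nu)\in\N_0^n\times\N_0^n:\ |\nu|=|\mu|+1,\ |\mu|\le2N+4,\
|\lambda_{\nu-\mu}|>\M\}.
\]
Let $M_{min}$ be the set of minimal elements of $M$ for the componentwise order.
The hypothesis of \cite{CT} is
\begin{equation}\label{eq:H5CT}
\gamma(G_{\mu\nu}^*,\lambda_{\nu-\mu})>0\quad\text{for all }
(\mu,\nu)\in M_{min}.
\end{equation}
It is first phrased there through a distorted Fourier transform on a sphere. The
introduction of \cite{CT} identifies its content with \eqref{eq:H5CT}, and this
is the form in which it is used.

The $G_{\mu\nu}$ are read off from the equation in the final coordinates
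$u=\mathcal U(z,\eta)$, $\eta=P_c\eta$, of \cite[Sect.~4]{CT}. Only two features
of these coordinates matter.
\begin{itemize}
\item[(a)] $\mathcal U$ is smooth and gauge covariant from a neighborhood of $0$
in $\C^n\times P_c\Sigma_l$ to $\Sigma_l$, with $l$ as large as we wish, and
$\mathcal U'(0,0)(z,\eta)=\sum_jz_j\phi_j+\eta$.
\item[(b)] At the points with $\eta=0$, the vector field of \eqref{eq:NLD}
becomes
\begin{align*}
\im\dot z_j&=\bigl(e_j+c_j(|z_1|^2,\dots,|z_n|^2)\bigr)z_j+O(|z|^{2N+2}),
\qquad c_j(0)=0,\\
\im\dot\eta&=\sum_{(\mu,\nu)\in M}\overline z^\mu z^\nu
\bigl(G_{\mu\nu}^*+O(|z|)\bigr)+O(|z|^{2N+2}),
\end{align*}
where the $c_j$ and all the remainders are smooth.
\end{itemize}
Property (b) restates the form of the hamiltonian in \cite[(5.1)--(5.2)]{CT}.
That hamiltonian is a function of the $|z_j|^2$, plus terms linear in $\eta$
indexed by $M$, plus terms which are at least quadratic in $\eta$ or are
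$O(|z|^{4N+8})$. The symplectic form is the standard one, except for factors
depending on $|z_j|^2$ in front of $dz_j\wedge d\overline z_j$.

\begin{lemma}\label{lem:same}
Take any coordinates satisfying {\rm(a)} and {\rm(b)}. Let $m\in\cR$, and write
$m=\nu-\mu$ with $\mu,\nu\in\N_0^n$ of disjoint supports. Then
$(\mu,\nu)\in M_{min}$ and
$\gamma(G_{\mu\nu}^*,\lambda_m)=\gamma(G_m,\lambda_m)$. In particular
\eqref{eq:H5CT} implies {\rm(H5)}.
\end{lemma}

\begin{proof}
We have $(\mu,\nu)\in M$ by Lemma \ref{lem:comb}(2). A strictly smaller
$(\mu',\nu')\in M$ would give a resonant $\nu'-\mu'\prec m$. So
$(\mu,\nu)\in M_{min}$.

Let $U(z)=\mathcal U(z,0)$. With $\dot z$ and $\dot\eta$ given by (b), the chain
rule reads
\[
HU+f(U)=\im U'(z)\dot z+\im\,\partial_\eta\mathcal U(z,0)\dot\eta .
\]
We compare the coefficients of $z^k$ for $k\in\cS$. The remainders
$O(|z|^{2N+2})$ do not contribute, by Lemma \ref{lem:comb}(2). Neither do the
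$c_j$, since $z^k$ has no factor $|z_i|^2$. So the first term on the right
contributes $\lambda_k[U]_k$.

Up to $O(|z|^{2N+2})$, the second term equals
$\sum_M\overline z^{\mu'}z^{\nu'}G^*_{\mu'\nu'}$ plus proper multiples of the
monomials $\overline z^{\mu'}z^{\nu'}$ and of their conjugates. If $z^k$ were
such a multiple, then $\nu'-\mu'\prec k$, which is impossible for $k\in\cS$.
Therefore
\[
(H-\lambda_k)[U]_k+[f(U)]_k=
\begin{cases}0&\text{if }k\in\cN,\\ G^*_{\mu\nu}&\text{if }k=m.\end{cases}
\]
By (a), $[U]_{\delta_j}=\phi_j$. By \eqref{eq:triangular} and induction on
$|k|$, we get $[U]_k=\psi_k^0$ for all $k\in\cN$. Hence $[f(U)]_m=G_m$ and
\[
G_{\mu\nu}^*-G_m=(H-\lambda_m)[U]_m .
\]
Let $P_s=1_{[\lambda_m-s,\lambda_m+s]}(H)$. The last identity gives
$\|P_s(G^*_{\mu\nu}-G_m)\|_{L^2}=O(s)$. Since
$\gamma(G,\lambda_m)^{1/2}=\lim_{s\to0^+}(2s)^{-1/2}\|P_sG\|_{L^2}$ by
\eqref{eq:density}, the two densities agree at $\lambda_m$.
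\end{proof}

\begin{thebibliography}{99}

\bibitem{B1} N. Boussaid, {\em Stable directions for small nonlinear Dirac
standing waves}, Comm. Math. Phys. 268 (2006), 757--817.

\bibitem{B2} N. Boussaid, {\em On the asymptotic stability of small nonlinear
Dirac standing waves in a resonant case}, SIAM J. Math. Anal. 40 (2008),
1621--1670.

\bibitem{BC} N. Boussaid, S. Cuccagna, {\em On stability of standing waves of
nonlinear Dirac equations}, Comm. Partial Differential Equations 37 (2012),
1001--1056.

\bibitem{BP} V. Buslaev, G. Perelman, {\em On the stability of solitary waves
for nonlinear Schr\"odinger equations}, Amer. Math. Soc. Transl. Ser. 2, 164
(1995), 75--98.

\bibitem{CK} M. Christ, A. Kiselev, {\em Maximal functions associated to
filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{CM1} S. Cuccagna, M. Maeda, {\em On small energy stabilization in the
NLS with a trapping potential}, Anal. PDE 8 (2015), 1289--1349.

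\bibitem{CM2} S. Cuccagna, M. Maeda, {\em Coordinates at small energy and
refined profiles for the nonlinear Schr\"odinger equation}, arXiv:2004.01366.

\bibitem{CM3} S. Cuccagna, M. Maeda, {\em A note on small data soliton selection
for nonlinear Schr\"odinger equations with potential}, arXiv:2107.13878.

\bibitem{CMS} S. Cuccagna, M. Maeda, S. Scrobogna, {\em Small energy
stabilization for 1D nonlinear Klein Gordon equations}, arXiv:2206.08012.

\bibitem{CT} S. Cuccagna, M. Tarulli, {\em On stabilization of small solutions
in the nonlinear Dirac equation with a trapping potential}, arXiv:1408.5779.

\bibitem{EGG} M.B. Erdo\u{g}an, M. Goldberg, W.R. Green, {\em Limiting
absorption principle and Strichartz estimates for Dirac operators in two and
higher dimensions}, arXiv:1706.05257.

\bibitem{GNT} S. Gustafson, K. Nakanishi, T.P. Tsai, {\em Asymptotic stability
and completeness in the energy space for nonlinear Schr\"odinger equations with
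small solitary waves}, Int. Math. Res. Not. 2004, no. 66, 3559--3584.

\bibitem{KK} A.I. Komech, A.A. Komech, {\em Global attractor for a nonlinear
oscillator coupled to the Klein--Gordon field}, Arch. Ration. Mech. Anal. 185
(2007), 105--142.

\bibitem{KM} M. Kowalczyk, Y. Martel, {\em Kink dynamics under odd perturbations
for $(1+1)$-scalar field models with one internal mode}, arXiv:2203.04143.

\bibitem{MNO} S. Machihara, K. Nakanishi, T. Ozawa, {\em Small global solutions
and the nonrelativistic limit for the nonlinear Dirac equation}, Rev. Mat.
Iberoamericana 19 (2003), 179--194.

\bibitem{Maeda} M. Maeda, {\em Existence and asymptotic stability of
quasi-periodic solution of discrete NLS with potential in $\Z$},
arXiv:1412.3213.

\bibitem{PS} D. Pelinovsky, A. Stefanov, {\em Asymptotic stability of small gap
solitons in the nonlinear Dirac equations}, J. Math. Phys. 53 (2012), 073705.

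\bibitem{Sigal} I.M. Sigal, {\em Non-linear wave and Schr\"odinger equations I.
Instability of periodic and quasiperiodic solutions}, Comm. Math. Phys. 153
(1993), 297--320.

\bibitem{SW} A. Soffer, M.I. Weinstein, {\em Resonances, radiation damping and
instability in Hamiltonian nonlinear wave equations}, Invent. Math. 136 (1999),
9--74.

\bibitem{TY} T.P. Tsai, H.T. Yau, {\em Classification of asymptotic profiles for
nonlinear Schr\"odinger equations with small initial data}, Adv. Theor. Math.
Phys. 6 (2002), 107--139.

\bibitem{Yamada} O. Yamada, {\em On the principle of limiting absorption for the
Dirac operator}, Publ. Res. Inst. Math. Sci. 8 (1972/73), 557--577.

\end{thebibliography}

\end{document}
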